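# A Short Proof of the Main Theorems of the Renormalization Group Method for ODEs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The renormalization group (RG) method reduces a weakly perturbed almost periodic system to an autonomous equation. Short proofs are given of Chiba's main theorems on the method, which concern the remainder, the error of approximate solutions, invariant manifolds and symmetries. The theorem on invariant manifolds is derived from one two-sided estimate and Brouwer's fixed point theorem. No invariant manifold theorem, graph transform or fixed point argument in a function space is used. Examples show that two of the original hypotheses must be corrected. The convergence criterion for the infinite order RG transformation is also proved by an explicit formula.

## 1 Introduction

Perturbation series for differential equations usually contain terms that grow with time, so their truncations say little about long time behavior. For a system

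$$\dot x=\varepsilon g(t,x,\varepsilon) \tag{1.1}$$

which is almost periodic in $t$, the RG method of Chen, Goldenfeld and Oono [7] absorbs these terms into an autonomous equation. A recent account of its formal structure is given by Kuniba and Motohashi [13].

Chiba [8] developed the method to all orders. His main theorems ([8], Thms. 2.5, 2.7, 2.9, 2.12) say that the RG equation approximates Eq.(1.1) and its solutions, detects invariant manifolds together with their stability, and inherits symmetries.

The difficult one is the theorem on invariant manifolds, because the manifold to be continued is a noncompact cylinder $\mathbf R\times N$. In [8], the RG equation is computed to twice the order of its leading term, Fenichel's theorem [10] is applied to finite pieces of the cylinder, and the pieces are glued along almost periods. Another route is to invoke the noncompact theories of Hirsch, Pugh and Shub [12] or Eldering [9]. For tori of periodic systems, see Novaes and Pereira [15].

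The simplest earlier proof of persistence known to us, even for one map and a compact manifold, is due to Berger and Bounemoura [1]. It applies Schauder's theorem to a graph transform on Lipschitz submanifolds, and it obtains smoothness from a theorem on invariant cone fields.

The purpose of this paper is to prove the main theorems of [8] without these tools. The algebraic statements (Thms. 2.3, 2.4, 2.7) follow from one identity. For the first two this is the classical argument of higher order averaging [16,17], and we claim no novelty for it. The simplification lies in the theorem on invariant manifolds (Thm. 2.5). We take the set of orbits that stay near $N$ and show directly that it is a manifold. Existence follows from Brouwer's theorem for an explicit map on finite orbit segments. Uniqueness, stability and smoothness follow from the estimate (3.1).

Several ideas are borrowed. Combining cones with a topological argument goes back to Conley and McGehee [14]; see also Yang [18] and Capiński and Zgliczyński [5]. Capiński and Kubica [4] use intersection numbers to find an orbit through every fiber, also for sequences of maps, without obtaining a manifold. Limits of secants are used for smoothness in [1] and by Bonatti and Crovisier [3].

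Two corrections to [8] are unavoidable (Sec. 2.3). First, the spectral assumption of [8] does not make the RG transformation bounded beyond the first order. We assume the boundedness on which the proofs of [8] rely, and we prove a spectral criterion for it. Second, inheritance of nonlinear symmetries requires a suitable choice of integral constants.

In Sec. 4 we also prove the convergence criterion of [8], Thm. 5.1, without Bochner's linearization theorem.

## 2 Renormalization group method

In this section we define the RG equation and prove the main theorems. One proposition on sequences of maps is postponed to Sec. 3.

### 2.1 Setting, definitions and basic lemmas

Let $U\subset\mathbf R^n$ be open and let $\varepsilon$ be real and small. Systems on $\mathbf C^n$ are regarded as real systems.

We write $h\in\mathcal A$ if, on every compact set of $(x,\varepsilon)$,

- $h(t,x,\varepsilon)$ is uniformly almost periodic in $t$, with module contained in $\mathrm{Mod}(g)$;
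- its derivatives of order at most one in $t$ and of any order in $(x,\varepsilon)$ are continuous and bounded.

The class $\mathcal A$ is closed under sums, products, compositions, inversion of matrices close to the identity, and differentiation and integration in $(x,\varepsilon)$. For differentiation, note that difference quotients converge uniformly. We also use the fact that an almost periodic function is a uniform limit of trigonometric polynomials formed from its own Fourier exponents [11].

Throughout we assume the following. The boundedness of derivatives is tacit in [8].

**(A)** $g\in\mathcal A$, and its Fourier exponents have no accumulation point.

Write $\varepsilon g\sim\sum\varepsilon^ig_i$. The *$m$-th order RG transformation* and *RG equation* are

$$\alpha_t(y)=y+\sum_{i=1}^m\varepsilon^iu^{(i)}_t(y),\qquad \dot y=R(y):=\sum_{i=1}^m\varepsilon^iR_i(y). \tag{2.1}$$

Their coefficients are defined recursively. Let $G_i$ be the coefficient of $\varepsilon^i$ in $\varepsilon g(t,\alpha_t(y),\varepsilon)$, which involves only $u^{(1)},\dots,u^{(i-1)}$. Put $W_i=G_i-\sum_{j<i}Du^{(j)}R_{i-j}$ and

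$$R_i=\lim_{t\to\infty}\frac1t\int_0^tW_i\,ds,\qquad \partial_tu^{(i)}=W_i-R_i. \tag{2.2}$$

The integral constants are arbitrary smooth functions of $y$. We consider the condition

**(A$_m$)** $u^{(1)},\dots,u^{(m)}\in\mathcal A$.

Under (A$_{i-1}$) we have $W_i\in\mathcal A$, so $R_i$ exists and is smooth.

**Lemma 2.1.** *Let $\Sigma$ consist of $0$ and the Fourier exponents of $g_1,\dots,g_m$. If $0$ is isolated among the sums of $m$ elements of $\Sigma$, then (A$_m$) holds. In particular, (A$_1$) always holds, and every (A$_m$) holds if $g$ is periodic or if each $g_i$ is a trigonometric polynomial in $t$.*

**Proof.** By induction, the exponents of $W_i$ and $u^{(i)}$ are sums of $i$ elements of $\Sigma$. Hence $w=W_i-R_i$ has no exponent in some interval $(-\omega,\omega)$.

Extend $1/(\mathrm i\lambda)$ smoothly across this interval. The extension and its derivative lie in $L^2$, so the extension is the Fourier transform of some $\kappa\in L^1$. The convolution $\kappa*w$ belongs to $\mathcal A$. It is a primitive of $w$, since this is true for exponentials and passes to uniform limits. ∎

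For any pair $(\alpha,R)$ of the form (2.1), define the *defect*

$$E=\varepsilon g(t,\alpha_t(y),\varepsilon)-\partial_t\alpha_t(y)-D\alpha_t(y)R(y). \tag{2.3}$$

By the chain rule, the substitution $x=\alpha_t(y)$ turns Eq.(1.1) into

$$\dot y=R(y)+(D\alpha_t(y))^{-1}E. \tag{2.4}$$

**Lemma 2.2.** *A pair (2.1) with $u^{(i)}_t=o(t)$ as $t\to\infty$ satisfies (2.2) for all $i\le m$ if and only if the Taylor coefficients of $E$ in $\varepsilon$ vanish up to order $m$.*

**Proof.** The coefficient of $\varepsilon^i$ in $E$ is $W_i-\partial_tu^{(i)}-R_i$, and $\partial_tu^{(i)}$ has mean zero. ∎

### 2.2 Main theorems

Let $V$ be any open set with compact closure in $U$.

**Theorem 2.3 (Remainder).** *Assume (A$_m$). For small $|\varepsilon|$, every $\alpha_t$ is a diffeomorphism of $V$ into $U$, and it transforms Eq.(1.1) into*

$$\dot y=\varepsilon R_1(y)+\dots+\varepsilon^mR_m(y)+\varepsilon^{m+1}S(t,y,\varepsilon),\qquad S\in\mathcal A.$$

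*Thus $S$ is almost periodic with $\mathrm{Mod}(S)\subset\mathrm{Mod}(g)$. It is $C^1$ in $t$ and $C^\infty$ in $(y,\varepsilon)$, with bounded derivatives.*

**Proof.** Near $\bar V$, the map $\alpha_t$ is $C^1$-close to the identity uniformly in $t$, so it is a diffeomorphism on $V$. Since $\partial_tu^{(i)}=W_i-R_i\in\mathcal A$, we have $E\in\mathcal A$. Lemma 2.2 and Taylor's formula with integral remainder give $\varepsilon^{-m-1}E\in\mathcal A$. Now use Eq.(2.4). ∎

**Theorem 2.4 (Error estimate).** *Assume (A$_m$) and let $T>0$. Let $y(t)$ solve the RG equation, and let $x(t)$ solve Eq.(1.1) with $x(0)=\alpha_0(y(0))$. There is a constant $C$ such that, for small $|\varepsilon|$,*

$$|x(t)-\alpha_t(y(t))|<C|\varepsilon|^m$$

*as long as $y(t)\in V$ and $0\le t\le T/|\varepsilon|$.*

**Proof.** The curve $z=\alpha_t(y(t))$ satisfies $\dot z=\varepsilon g(t,z,\varepsilon)-E$. Gronwall's inequality gives $|x-z|\le C_1|\varepsilon|^{m+1}t\,e^{C_2|\varepsilon|t}$ while $x$ stays within a fixed small distance of $z$. For small $|\varepsilon|$, this bound keeps it there. ∎

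If $g$ is holomorphic in $(x,\varepsilon)$, these two proofs also apply to complex $\varepsilon$.

We now recall normal hyperbolicity [10,12]. Let $N$ be a compact boundaryless $C^1$ invariant manifold of a flow, with a continuous invariant splitting $\mathbf R^n=E^s\oplus E^c\oplus E^u$ over $N$, where $E^c=TN$. Let $f$ be the time $L$ map. Let $m_\sigma(p)$ and $M_\sigma(p)$ be the minimum and maximum of $|Df(p)v|$ over unit vectors $v\in E^\sigma_p$. The manifold $N$ is *normally hyperbolic* if, for some large $L$,

$$4M_s\le\min(1,m_c),\qquad 4\max(1,M_c)\le m_u\qquad\text{on }N. \tag{2.5}$$

The same inequalities then hold for $f^{-1}$ with $s$ and $u$ exchanged. We may assume that $N$ is connected. If $N$ is a point we put $m_c=M_c=1$. If $E^s$ or $E^u$ is zero, the statements about that bundle are omitted.

**Theorem 2.5 (Existence of invariant manifolds).** *Assume (A$_{k-1}$), which is automatic for $k\le2$. Suppose that $R_1=\dots=R_{k-1}=0$ and that $R_k$ has a compact boundaryless normally hyperbolic invariant manifold $N\subset U$. Then, for small $\varepsilon>0$, Eq.(1.1) has an invariant $C^1$ manifold $N_\varepsilon$ in the $(t,x)$ space which is diffeomorphic to $\mathbf R\times N$. Its sections tend to $N$ as $\varepsilon\to0$, uniformly in $t$, and they are $O(\varepsilon)$-close to $N$ under (A$_k$).*

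*The stability of $N_\varepsilon$ is that of $N$. It is asymptotically stable if $E^u=0$ and unstable otherwise, and likewise in reversed time with $E^s$. Its local stable and unstable sets have the same dimensions as those of $\mathbf R\times N$.*

The proof rests on the next proposition, which is proved in Sec. 3. Let $f_j$ $(j\in\mathbf Z)$ be $C^1$ diffeomorphisms such that $f_j^{\pm1}$ is $\gamma$-close to $f^{\pm1}$ in the $C^1$ norm on a fixed neighborhood of $N$. An *orbit* is a sequence with $x_{j+1}=f_j(x_j)$.

Given a neighborhood $\Omega$ of $N$, let $\Gamma_j^+$ be the set of points $x_j$ whose orbit lies in $\Omega$ at all times $\ge j$. Define $\Gamma^-_j$ in the same way with times $\le j$. Put $\Lambda_j=\Gamma^+_j\cap\Gamma^-_j$, so that $f_j(\Lambda_j)=\Lambda_{j+1}$.

**Proposition 2.6.** *There are a compact neighborhood $\Omega$ of $N$ and constants $\gamma_0,C>0$ such that the following hold whenever $\gamma\le\gamma_0$.*

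*(i) $\Lambda_j$ is a $C^1$ submanifold, diffeomorphic to $N$ and $C\gamma$-close to it.*

*(ii) $\Gamma^+_j$ is a Lipschitz graph of dimension $\dim N+\dim E^s$, and it equals $\Omega$ if $E^u=0$. Orbits starting in it satisfy $\mathrm{dist}(x_{j+l},\Lambda_{j+l})\le C3^{-l}$ for $l\ge0$. The same holds for $\Gamma_j^-$, with time reversed and $s,u$ exchanged.*

**Proof of Thm. 2.5.** Take $V\supset N$. We first bring Eq.(1.1) into the form

$$\dot y=\varepsilon^k\bigl(R_k(y)+P(t,y,\varepsilon)\bigr),\qquad \sup_t\|P\|_{C^1(V)}\to0\quad(\varepsilon\to0). \tag{2.6}$$

Under (A$_k$) this is Thm. 2.3, with $P=O(\varepsilon)$. In general we use a device from [2] and replace $u^{(k)}$ by

$$u_\theta=\int_0^\infty e^{-\theta s}(W_k-R_k)(t-s,y)\,ds\in\mathcal A,\qquad\theta>0.$$

Since $\partial_tu_\theta=W_k-R_k-\theta u_\theta$, Eq.(2.4) gives $P=\theta u_\theta+O(\varepsilon)$ in $C^1(V)$ for fixed $\theta$. Approximation by trigonometric polynomials shows that $\theta u_\theta\to0$ in $C^1(V)$, uniformly in $t$, as $\theta\to0$. Letting $\theta\to0$ slowly enough with $\varepsilon$, we obtain (2.6), and $\alpha_t$ tends to the identity in $C^1(V)$ uniformly in $t$.

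Let $f$ be the time $L$ map of $R_k$, and let $f_j$ be the solution map of (2.6) from time $jL/\varepsilon^k$ to time $(j+1)L/\varepsilon^k$. Gronwall's inequality, applied to solutions and their variations, shows that Prop. 2.6 applies with $\gamma=O(\sup_t\|P\|_{C^1})$.

Let $\Phi_t$ be the solution map of (2.6) from time $0$ to time $t$, and put

$$N_\varepsilon=\{(t,\alpha_t(\Phi_t(y)))\mid t\in\mathbf R,\ y\in\Lambda_0\}.$$

This set is invariant, and it is the image of $\mathbf R\times\Lambda_0$ under a $C^1$ diffeomorphism between open sets.

The maps $\alpha_t^{\pm1}$ and the solution maps over times at most $L/\varepsilon^k$ are uniformly Lipschitz near $N$. The latter are also $O(\gamma)$-close to the flow of $\varepsilon^kR_k$, which preserves $N$. Hence the distance, dimension and attraction statements of Prop. 2.6 pass to $N_\varepsilon$. If $E^u=0$, a whole neighborhood is attracted uniformly, which gives asymptotic stability. If $E^u\ne0$, then $\Gamma^+_0$ has empty interior, so orbits starting arbitrarily near $\Lambda_0$ leave $\Omega$. ∎

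A vector field $X$ is *invariant* under a diffeomorphism $h$ if $X\circ h=Dh\,X$. In the next theorem, the integral constant $B_i$ means either the mean value of $u^{(i)}$ or its value at $t=0$. For case (b), compare [6].

**Theorem 2.7 (Inheritance of symmetries).** *Assume (A$_{m-1}$). Let $g$ be invariant under an $\varepsilon$-independent diffeomorphism $h$ of $U$. Suppose that either*

*(a) $h$ is affine and $B_1,\dots,B_{m-1}$ are invariant under $h$, or*

*(b) $u_0^{(1)}=\dots=u^{(m-1)}_0=0$.*

*Then the $m$-th order RG equation is invariant under $h$.*

**Proof.** Put $\beta_t=h^{-1}\circ\alpha_t\circ h$ and $R'=(Dh)^{-1}R\circ h$. The defect of $(\beta,R')$ is $Dh(\beta_t)^{-1}E(t,h(y),\varepsilon)$, which vanishes up to order $m$. The Taylor coefficients of $\beta$ up to order $m$ are $o(t)$, so by Lemma 2.2 they satisfy (2.2) together with those of $R'$. In both cases $\beta$ has the same first $m-1$ integral constants as $\alpha$. These constants determine $R_1,\dots,R_m$, so $R'=R$. ∎

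### 2.3 Two examples

Lemma 2.1 of [8] asserts that (A) alone makes every $u^{(i)}$ almost periodic, and the theorems of [8] are stated accordingly. The first example shows that an additional hypothesis is needed in Thm. 2.3 from $m=2$ on, and in Thm. 2.5 from $k=3$ on.

**Example 2.8.** Put $\omega_n=2^{-9n}$ and consider, on a bounded neighborhood $U$ of $0\in\mathbf C^2$, the system

$$\dot x_1=\varepsilon a(t)-\varepsilon^3x_1,\qquad \dot x_2=\varepsilon b(t)x_1-\varepsilon^3x_2,$$

$$a=\sum_{n\ge1}2^{-n}e^{\mathrm int},\qquad b=\sum_{n\ge1}2^{-n}e^{-\mathrm i(n+\omega_n)t}.$$

Condition (A) holds, and $R_1=R_2=0$. For any choice of constants, the second component of $W_2$ has the Fourier coefficient $4^{-n}/(\mathrm in)$ at the exponent $-\omega_n$. A bounded primitive would have coefficients of modulus $4^{-n}/(n\omega_n)\to\infty$, which is impossible. So $u^{(2)}$ is unbounded, and for $\varepsilon\neq0$ the second order RG transformation keeps no point in $U$ for all $t$.

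With zero constants, $R_3(y)=-y$, which has an attracting hyperbolic fixed point. For $\varepsilon>0$, the system has exactly one solution bounded on $\mathbf R$. The coefficient of its second component at $-\omega_n$ is

$$\frac{\varepsilon^24^{-n}}{(\mathrm in+\varepsilon^3)(\varepsilon^3-\mathrm i\omega_n)}.$$

For $\varepsilon=8^{-n}$ this has modulus at least $2^n/(4n)$. Thus, for arbitrarily small $\varepsilon$, no solution stays in $U$ for all time.

The second example shows that "affine" cannot be dropped from Thm. 2.7 (a), as it is in [8], Thm. 2.12.

**Example 2.9.** Let $g(x)=x(1-x)$ on $U=(0,1)$. Both $g$ and the constants $B_1=g$, $B_2=0$ are invariant under the flow of $g$. The recursion gives $R_1=g$, $R_2=0$ and $R_3=\frac12g''g^2=-g^2$. The last field is not invariant under that flow.

## 3 Proof of Proposition 2.6

Each statement in this section has a counterpart with time reversed and $s,u$ exchanged, which we use freely.

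### 3.1 The basic estimate

Let $K\ge1$ bound $\|Df^{\pm1}\|$ on $N$, and put $\eta=1/(4K)$. Then $\eta\le m_\sigma/4$ for each $\sigma$, both for $f$ and for $f^{-1}$.

Approximate $E^s$ and $E^u$ uniformly by $C^1$ subbundles $\tilde E^s$ and $\tilde E^u$. By the inverse function theorem and compactness, every $x$ near $N$ is uniquely of the form

$$x=x^c+x^s+x^u,\qquad x^c\in N,\quad x^s\in\tilde E^s_{x^c},\quad x^u\in\tilde E^u_{x^c},$$

with $x^s,x^u$ small, and the maps $x\mapsto x^\sigma$ are $C^1$. At $p\in N$, their derivatives are the projections of the splitting $T_pN\oplus\tilde E_p^s\oplus\tilde E_p^u$. They are therefore as close as we wish to the projections $\Pi_p^\sigma$ of the invariant splitting.

Put $\Omega_r=\{|x^s|\le r,\ |x^u|\le r\}$. For a pair of points $x,z$, put

$$\Delta^\sigma=|x^\sigma-z^\sigma|,\qquad\Delta=\max(\Delta^s,\Delta^c,\Delta^u),$$

so that $|x-z|\le3\Delta$. A bar denotes the same quantities for the image pair. The pair is *$\sigma$-dominated* if $\Delta^\sigma=\Delta$.

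**Lemma 3.1.** *The bundles, and then $r$ and $\gamma_0$, can be chosen so that the following holds. If $x,z\in\Omega_r$, $\Delta\le2r$ and $p=x^c$, then the image pair under $f_j$ satisfies*

$$m_\sigma(p)\Delta^\sigma-\eta\Delta\ \le\ \bar\Delta^\sigma\ \le\ M_\sigma(p)\Delta^\sigma+\eta\Delta\qquad(\sigma=s,c,u). \tag{3.1}$$

**Proof.** Put $v=x-z$. The segment from $x$ to $z$ lies within $8r$ of $p$. The mean value theorem and the identity $\Pi^\sigma_{f(p)}Df(p)=Df(p)\Pi^\sigma_p$ give

$$x^\sigma-z^\sigma=\Pi_p^\sigma v+e_1,\qquad (f_jx)^\sigma-(f_jz)^\sigma=Df(p)\Pi^\sigma_pv+e_2.$$

Here $|e_1|,|e_2|\le\eta|v|/(6K)$, uniformly in $p$ and $j$, once the approximation is good enough and $r,\gamma_0$ are small. Since $|v|\le3\Delta$, we have $K|e_1|+|e_2|\le\eta\Delta$, and (3.1) follows. ∎

By (2.5) and the choice of $\eta$, the estimate (3.1) implies

$$\bar\Delta^s\le\tfrac13\Delta,\qquad\max(\bar\Delta^s,\bar\Delta^c)\le\tfrac13m_u(p)\Delta, \tag{3.2}$$

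$$\Delta^u=\Delta\ \Longrightarrow\ \bar\Delta^u=\bar\Delta\ge\tfrac34m_u(p)\Delta\ge3\Delta. \tag{3.3}$$

Let $Q^\sigma_p$ $(\sigma=s,u)$ be the orthogonal projection onto $\tilde E^\sigma_p$. It is Lipschitz in $p$. Choose $\delta<r$ so that

$$\delta\,\mathrm{Lip}(Q^\sigma)\le1,\qquad f^{\pm1}(\Omega_\delta)\subset\Omega_{r/2},$$

and put $\Omega=\Omega_\delta$. Decrease $\gamma_0$ so that $f_j^{\pm1}(\Omega)\subset\Omega_r$.

For $x\in\Omega$, apply (3.2) and its counterpart to the pair $x,x^c$. Since $f^{\pm1}(x^c)\in N$, we obtain, after decreasing $\gamma_0$ once more,

$$|(f_jx)^s|,\ |(f_j^{-1}x)^u|\ \le\ \tfrac13\max(|x^s|,|x^u|)+C\gamma\ \le\ \delta/2. \tag{3.4}$$

**Lemma 3.2.** *Suppose that two orbits lie in $\Omega$ at times $j,\dots,j+l$ and form a $u$-dominated pair at time $j$. Then $\Delta\le2\delta\,3^{-l}$ at time $j$. In particular, distinct points of $\Gamma_j^+$ never form a $u$-dominated pair.*

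**Proof.** A $u$-dominated pair in $\Omega$ has $\Delta\le2\delta$. Hence (3.3) can be applied $l$ times, and the last pair still has $\Delta\le2\delta$. ∎

### 3.2 Existence and stability

By shifting the index, it suffices to treat time $0$.

**Lemma 3.3.** *For $p\in N$ and $a\in\tilde E^s_p$ with $|a|\le\delta$, there is exactly one $b\in\tilde E^u_p$ with $|b|\le\delta$ and $p+a+b\in\Gamma_0^+$. It is a Lipschitz function of $(p,a)$.*

**Proof.** If $E^u=0$, this follows from (3.4), and $\Gamma_0^+=\Omega$. Suppose $E^u\ne0$. By Lemma 3.2, points of $\Gamma_0^+$ satisfy $\Delta^u\le\max(\Delta^c,\Delta^s)$. This gives uniqueness and the Lipschitz bound.

For existence, fix $l\ge1$. Given vectors $b_0,\dots,b_l$ in the closed $\delta$-ball of $\mathbf R^n$, define

$$x_0=p+a+Q^u_pb_0,\qquad x_{j+1}=(f_jx_j)^c+(f_jx_j)^s+Q^u_{(f_jx_j)^c}\,b_{j+1}.$$

Thus we follow the dynamics, but overwrite the $u$-component at each step. By (3.4), all $x_j$ lie in $\Omega$. Next define

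$$b_j'=(f_j^{-1}x_{j+1})^u\quad(j<l),\qquad b_l'=0.$$

By (3.4) again, $(b_j)\mapsto(b'_j)$ maps a finite product of balls continuously into itself. Brouwer's theorem gives a fixed point.

We claim that the corresponding $x_0,\dots,x_l$ is an orbit segment. The pair $f_jx_j,\ x_{j+1}$ lies in $\Omega_r$ and has $\Delta^c=\Delta^s=0$. Its image under $f_j^{-1}$ is the pair $x_j,\ z$, where $z=f_j^{-1}x_{j+1}$. The estimate (3.1) for $f_j^{-1}$ gives

$$\bar\Delta^c\le\eta\Delta,\qquad\bar\Delta^u\ge3\eta\Delta.$$

On the other hand, $b_j=z^u$ at the fixed point, so

$$\bar\Delta^u=\bigl|(Q^u_{x_j^c}-Q^u_{z^c})z^u\bigr|\le\delta\,\mathrm{Lip}(Q^u)\,\bar\Delta^c\le\bar\Delta^c.$$

Hence $\Delta=0$, that is, $x_{j+1}=f_jx_j$.

The sets of $b$ for which the orbit of $p+a+b$ stays in $\Omega$ up to time $l$ are therefore nonempty. They are compact and nested, so they have a common point. ∎

Write $b=b^+(p,a)$ for this function, and $a=a^-(p,b)$ for its counterpart describing $\Gamma_0^-$. For each $p$, Brouwer's theorem gives a fixed point of $a\mapsto a^-(p,b^+(p,a))$. Hence $\Lambda_0$ contains a point over $p$.

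By Lemma 3.2 and its counterpart, distinct points of $\Lambda_j$ form a pair that is neither $u$-dominated nor $s$-dominated. Therefore

$$\Delta=\Delta^c\qquad\text{for all pairs in }\Lambda_j. \tag{3.5}$$

So $x\mapsto x^c$ is a bijection $\Lambda_j\to N$ with Lipschitz inverse.

Let $\rho$ be the supremum of $\max(|x^s|,|x^u|)$ over all the sets $\Lambda_j$. By (3.4), $\rho\le\rho/3+C\gamma$, which gives the distance bound in (i).

Let $x_0\in\Gamma_0^+$, and let $z_l$ be the point of $\Lambda_l$ over $x_l^c$. If $z_l\neq x_l$, this pair has $\Delta^c=0$ and is not $u$-dominated, so it is $s$-dominated. Both orbits lie in $\Omega$ at times $0,\dots,l$. The counterpart of Lemma 3.2 gives $\Delta\le2\delta\,3^{-l}$. Together with Lemma 3.3, this proves (ii).

### 3.3 Smoothness

For a vector $v$ at $x\in\Omega$, put $\Delta^\sigma(v)=|D(x^\sigma)v|$, and let $\Delta(v)$ be the largest of the three. This is a norm. Letting $z\to x$ along $v$ shows that (3.1) holds for vectors, with $Df_j$ in place of $f_j$. Hence (3.2) and (3.3) hold for vectors as well.

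Fix $x_0\in\Lambda_0$ with orbit $(x_j)$. For a vector $v$ at $x_0$, write $v_j$ for its image at $x_j$. Let $\mathcal C$ be the set of all limits of sequences $\lambda_i(y_i-z_i)$, where $\lambda_i\in\mathbf R$ and $y_i,z_i\in\Lambda_0$ tend to $x_0$. Let $H$ be the linear span of $\mathcal C$.

All the maps involved are $C^1$, so (3.5) gives $\Delta(v_j)=\Delta^c(v_j)$ for $v\in\mathcal C$ and all $j\in\mathbf Z$. Put $\mu_j=\prod_{0\le i<j}m_u(x_i^c)$. By (3.2),

$$\Delta(v_j)=O(3^{-j}\mu_j)\qquad(j\to\infty).$$

By linearity, this bound holds for every $v\in H$. A nonzero $u$-dominated vector satisfies $\Delta(v_j)\ge(3/4)^j\mu_j\Delta(v)$ by (3.3), so it does not lie in $H$. Reversing time excludes nonzero $s$-dominated vectors. Hence the derivative of $x\mapsto x^c$ at $x_0$ is injective on $H$.

Take a $C^1$ chart of $N$ centered at $x_0^c$. In this chart, let $\pi$ denote the map $x\mapsto x^c$, and let $\iota(q)$ be the point of $\Lambda_0$ over $q$. Suppose that $q_i\ne q_i'$ tend to $0$ and that $(q_i-q_i')/|q_i-q_i'|\to e$. The quotients

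$$\frac{\iota(q_i)-\iota(q_i')}{|q_i-q_i'|}$$

are bounded, since $\iota$ is Lipschitz. Each limit point $v$ lies in $\mathcal C$ and satisfies $D\pi(x_0)v=e$.

Every unit vector $e$ occurs in this way, so $D\pi(x_0)|_H$ is bijective. If $\ell$ is its inverse, the quotients converge to $\ell e$. By compactness of the unit sphere,

$$\iota(q)-\iota(q')=\ell(q-q')+o(|q-q'|)\qquad(q,q'\to0).$$

Since $x_0$ was arbitrary, $\iota$ is differentiable everywhere. The same formula then shows that $D\iota(q)\to\ell$ as $q\to0$. Thus $\iota$ is $C^1$, and it is an embedding because $\pi\circ\iota=\mathrm{id}$. This completes the proof of Prop. 2.6. ∎

## 4 Infinite order RG equation

Suppose that $g$ is analytic and $T$-periodic in $t$, and put $S^1=\mathbf R/T\mathbf Z$. The following is Thm. 5.1 of [8], an analogue of Zung's criterion [19] for normal forms.

**Theorem 4.1.** *Let $y_0\in U$. There is an infinite order RG transformation which is analytic near $S^1\times\{y_0\}\times\{0\}$ if and only if, near this set, Eq.(1.1) is invariant under a circle action*

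$$A_s(t,x)=(t+s,\ x+\varepsilon\sigma_s(t,x,\varepsilon)),$$

*where $\sigma$ is analytic and $T$-periodic in $s$ and $t$.*

**Proof.** Given the action, put

$$\alpha_t(y)=y+\varepsilon\sigma_t(0,y,\varepsilon),$$

so that $A_t(0,y)=(t,\alpha_t(y))$. The group law gives $A_s(t,\alpha_t(y))=(t+s,\alpha_{t+s}(y))$. In the analytic coordinates $(t,y)$, the action is therefore the translation of time, and the transformed system is an autonomous one, $\dot y=R(y,\varepsilon)$. The pair $(\alpha,R)$ has zero defect. By Lemma 2.2, its Taylor coefficients satisfy (2.2) to all orders.

Conversely, let $\alpha$ be an analytic RG transformation. By Lemma 2.2 and Eq.(2.4), the transformed vector field has the Taylor coefficients $R_i(y)$. Being analytic, it is autonomous. The required action is $A_s(t,x)=(t+s,\alpha_{t+s}\circ\alpha_t^{-1}(x))$. ∎
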